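# A short proof of the matching characterization of amenability, with perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider and Thom characterized amenability of topological groups by approximate matchings with respect to finite uniform coverings, and showed that two-element coverings suffice. We give a short proof of both results. One direction solves a finite linear system and produces perfect matchings, without the theorems of Hall or Følner. The other is a single minimization over the space of means. We also correct one auxiliary condition in the original statement.

## 1. The theorem

Let $G$ be a topological group, not necessarily Hausdorff. Throughout, $U$ denotes an identity neighbourhood, and $E,F,S$ denote non-empty finite subsets of $G$.

A covering $\mathcal V$ of $G$ is *$U$-uniform* if every set $Ux$ lies in a member of $\mathcal V$. It is *uniform* if it is $U$-uniform for some $U$. For finite $A,A'\subseteq G$, let $\mu(A,A',\mathcal V)$ be the largest size of a matching between $A$ and $A'$ in which each matched pair lies in a common member of $\mathcal V$.

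For $f\colon G\to\mathbb R$ put
$$\operatorname{osc}_A f=\sup_{x,y\in A}|f(x)-f(y)|,\qquad \operatorname{osc}f=\operatorname{osc}_Gf,\qquad (L_gf)(x)=f(gx).$$
Call $f$ *$(U,\eta)$-continuous* if $\operatorname{osc}_{Ux}f\le\eta$ for all $x$. Let $B$ be the space of bounded right uniformly continuous functions. These are the bounded functions that, for every $\eta>0$, are $(U,\eta)$-continuous for some $U$.

A *mean* is a positive linear functional $m$ with $m(1)=1$. For a mean $m$ on $B$ and $f\in B$, put
$$f_m(g)=m(L_gf).$$
Then $f_m\in B$, because $|f_m(ug)-f_m(g)|\le\|L_uf-f\|_\infty$. The mean $m$ is *invariant* if every $f_m$ is constant, and $G$ is *amenable* if an invariant mean exists.

We regard finitely supported probability measures $\delta$ as means, and identify $F$ with its uniform measure. Thus
$$f_\delta(g)=\sum_x\delta(x)f(gx),\qquad f_F(g)=\frac1{|F|}\sum_{x\in gF}f(x).$$

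**Theorem.** *Fix an integer $k\ge2$ and $\theta\in(0,1]$. The following are equivalent.*

**(1)** *$G$ is amenable.*

**(2)** *For every $E$ and every finite uniform covering $\mathcal V$ there is $F$ with $\mu(F,gF,\mathcal V)\ge\theta|F|$ for all $g\in E$.*

**(3)** *For every $E$ and every uniform covering $\mathcal V$ with $|\mathcal V|\le k$ there is $F$ with*
$$\mu(gF,hF,\mathcal V)\ge\theta|F|\quad\text{for all }g,h\in E.\tag{M}$$

**(4)** *For all $E,U$ there is $S$ such that, for every $U$-uniform covering $\mathcal V$ with $|\mathcal V|\le k$, some $F\subseteq S$ satisfies* (M).

**(5)** *There is $\varepsilon\in(0,1)$ with the following property. For all $E,U$ there is $S$ such that, for every $(U,\frac18)$-continuous $f\in B$ with $f(S)\subseteq[0,1]$, some $F$ satisfies $F\cup EF\subseteq S$ and $\operatorname{osc}_Ef_F\le\varepsilon$.*

**(6′)** *For all $\varepsilon>0$, $\eta\ge0$ and $E,U$ there is $S$ such that, for every $(U,\eta)$-continuous $f\in B$ with $f(S)\subseteq[0,1]$, some $F$ satisfies $F\cup EF\subseteq S$ and $\operatorname{osc}_Ef_F\le\eta+\varepsilon$.*

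For Hausdorff $G$ and $\theta<1$, the equivalence of (1)–(5) is the main result of Schneider and Thom [ST1, Theorems 6.1 and 6.4]. Their Theorem 6.4 also lists a condition (6). Section 5 shows that, as stated there, it fails for the amenable group $SO(3)$. Condition (6′) is its corrected form. Statements and numbering from [ST1] refer to the arXiv text, which I have not compared with the journal text.

### Previous proofs

*From a mean to matchings.* The proof in [ST1] uses Følner's theorem for discrete groups. For non-discrete groups it approximates the mean by finitely supported measures and perturbs these to uniform measures on sets. It then applies a partition of unity and the Hall–Ore theorem.

Schneider and Thom later proved a Følner theorem that also covers infinite uniform coverings [ST2, Theorem 4.5]. That proof combines Hall's theorem with a topological version of Day's convexity theorem, for which Pachl [P] gives a short derivation. Both routes require $\theta<1$.

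*From two-element coverings to a mean.* Here [ST1] follows Moore's argument for discrete groups [Mo], which Kaïchouh [K] had extended to Polish groups. One recursion improves a fixed error $\varepsilon<1$ to an arbitrarily small error. A second passes from one function to finitely many. Each builds a tower of finite sets and then chooses measures in reverse order.

The second recursion can be replaced by the criterion of Granirer and Lau [GL], which goes back to Mitchell [Mi] and has a short proof in [ST3, §3]. That criterion assumes exact invariance for each single function, so it does not replace the first recursion.

### What is new

- Proposition 1 proves the forward direction by counting points in the cells of a partition. It needs no matching theorem, no Følner sets, no approximation of means, and no distinction between discrete and non-discrete groups.
- Proposition 2 replaces both recursions by one minimization.
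- The value $\theta=1$ is allowed. In [ST1, §8], perfect matchings are obtained for special classes, such as compactly approximable and extremely amenable groups. For finite coverings, they exist in every amenable group. To my knowledge this is new for general topological groups.

We use only the Hahn–Banach, Banach–Alaoglu and Tychonoff theorems, together with the standard Birkhoff–Kakutani lemma [AT, §3.3]:

> For every $U$ there is a continuous right-invariant pseudometric $d$ on $G$ with $\{x:d(x,e)<1\}\subseteq U$.

Bounded $d$-Lipschitz functions belong to $B$, since $d(ux,x)=d(u,e)$.

## 2. From a mean to perfect matchings

**Proposition 1.** *Let $G$ be amenable and let $\{V_1,\dots,V_n\}$ be a uniform covering. There is a partition of $G$ into possibly empty sets $P_i\subseteq V_i$ such that, for every $E$, some $F$ satisfies*
$$|gF\cap P_i|=|F\cap P_i|\qquad(g\in E,\ 1\le i\le n).$$

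*Proof.* If $G$ is finite, take any such partition and $F=G$. So let $G$ be infinite, with invariant mean $m$.

*Step 1: extend the mean.* By Hahn–Banach, extend $m$ to a mean $m_0$ on $\ell^\infty(G)$. Take distinct $g_1,g_2,\ldots\in G$, and let $p$ be a weak\* cluster point of the means $f\mapsto m_0(L_{g_j}f)$. Then $p$ also extends $m$. Write $p(A)=p(1_A)$. For each $x$, the numbers $m_0(1_{\{g_j^{-1}x\}})$ have sum at most $1$, so they tend to $0$. Hence $p$ vanishes on finite sets.

*Step 2: find cells of invariant measure.* Choose a continuous right-invariant pseudometric $d$ such that every open unit ball lies in some $V_i$. Let $C_i$ be the set of points whose open unit ball lies in $V_i$. For $0<t<1$ put
$$A_i(t)=\{x: d(x,C_1\cup\dots\cup C_i)<t\},$$
where $d(x,\emptyset)=\infty$. Then $\emptyset=A_0(t)\subseteq A_1(t)\subseteq\dots\subseteq A_n(t)=G$.

For $0<r<t<s<1$, piecewise linear functions of this distance give $u,v\in B$ with
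$$1_{A_i(r)}\le u\le 1_{A_i(t)}\le v\le 1_{A_i(s)}.$$
Since $p$ is invariant on $B$, it follows that
$$p(A_i(r))\le p(g^{-1}A_i(t))\le p(A_i(s))\qquad(g\in G).$$
A monotone function has only countably many discontinuities, so we can fix a point $t$ at which all the functions $s\mapsto p(A_i(s))$ are continuous. Then $p(g^{-1}A_i(t))=p(A_i(t))$ for all $g$ and $i$.

The sets $P_i=A_i(t)\setminus A_{i-1}(t)$ partition $G$ and satisfy $p(g^{-1}P_i)=p(P_i)$. Each $x\in P_i$ has $d(x,C_i)<t<1$, so $P_i\subseteq V_i$.

*Step 3: clear denominators.* Consider the finite Boolean algebra generated by the sets $g^{-1}P_i$ with $g\in E\cup\{e\}$. Let $Q$ range over its atoms of positive $p$-measure. By Step 2, $z_Q=p(Q)$ is a strictly positive solution of
$$\sum_{Q\subseteq g^{-1}P_i}z_Q=\sum_{Q\subseteq P_i}z_Q\qquad(g\in E,\ 1\le i\le n).$$
This homogeneous system has integer coefficients, so its rational solutions are dense in its real solutions. It therefore has a solution in positive rationals, and hence a solution $(z_Q)$ in positive integers.

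By Step 1, each $Q$ is infinite. Form $F$ by choosing $z_Q$ points from each $Q$. The two sides of the equation are then $|gF\cap P_i|$ and $|F\cap P_i|$. ∎

The equations in Step 3 are the *configuration equations* of Rosenblatt and Willis [RW]. For discrete groups, exactly balanced weights appear there and in Moore's $0$-Ramsey sets [Mo]. The choice of $t$ in Step 2 is the usual continuity-set device from measure theory.

## 3. From any reduction of oscillation to a mean

**Proposition 2.** *Suppose there is $c<1$ such that, for every $f\in B$ with values in $[0,1]$ and every $E$, some finitely supported probability measure $\delta$ satisfies $\operatorname{osc}_Ef_\delta\le c$. Then $G$ is amenable.*

*Proof.* The means on $B$ form a non-empty weak\* compact set. On this set, each function $m\mapsto\operatorname{osc}f_m$ is lower semicontinuous, being a supremum of continuous functions. In particular, its zero set is closed. By compactness it suffices to find, for each finite $H\subseteq B$, a mean $m$ with $\operatorname{osc}f_m=0$ for all $f\in H$.

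Choose $m$ minimizing
$$\sum_{f\in H}\operatorname{osc}f_m,$$
and suppose that $a=\operatorname{osc}u_m>0$ for some $u\in H$. For each $E$, apply the hypothesis to $(u_m-\inf u_m)/a$ to obtain a measure $\delta_E$. Define a mean by $m_E(f)=\sum_x\delta_E(x)\,m(L_xf)$. Since $L_xL_g=L_{gx}$, we have
$$f_{m_E}(g)=\sum_x\delta_E(x)\,f_m(gx).$$
Consequently
$$\operatorname{osc}f_{m_E}\le\operatorname{osc}f_m\quad(f\in H),\qquad \operatorname{osc}_Eu_{m_E}\le ca.$$

Let $m'$ be a cluster point of the net $(m_E)$, directed by inclusion. Then $\operatorname{osc}f_{m'}\le\operatorname{osc}f_m$ for all $f\in H$. Any two points of $G$ eventually lie in $E$, so $\operatorname{osc}u_{m'}\le ca<a$. This contradicts the choice of $m$. ∎

The use of the functions $f_m$ is classical [Mi, GL]. The idea of rescaling an averaged function and applying the hypothesis to it is Moore's [Mo]. Starting at a minimizer means that this has to be done only once.

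## 4. Proof of the theorem

The step (2)⇒(3) and the averaging estimate in (4)⇒(5) are essentially as in [ST1].

**(1)⇒(2).** Take $F$ from Proposition 1, and match $F\cap P_i$ bijectively with $gF\cap P_i$ for each $i$. This gives $\mu(F,gF,\mathcal V)=|F|$.

**(2)⇒(3).** If $\mathcal V$ is $U$-uniform, then $g^{-1}\mathcal V$ is $g^{-1}Ug$-uniform. Hence the sets $\bigcap_{g\in E}g^{-1}V_g$, with $V_g\in\mathcal V$, form a finite uniform covering $\mathcal W$. Apply (2) to $E^{-1}E$ and $\mathcal W$. For $g,h\in E$,
$$\mu(gF,hF,\mathcal V)=\mu(F,g^{-1}hF,g^{-1}\mathcal V)\ge\mu(F,g^{-1}hF,\mathcal W)\ge\theta|F|.$$

**(3)⇒(4).** Fix $E,U$. Each colouring $\chi$ in the compact space $\{1,\dots,k\}^G$ gives a $U$-uniform covering
$$\mathcal V_\chi=\{U\chi^{-1}(1),\dots,U\chi^{-1}(k)\}.$$
Let $O_F$ be the set of $\chi$ for which $F$ satisfies (M) with respect to $\mathcal V_\chi$. This set is open: the matchings involve finitely many relations $y\in U\chi^{-1}(i)$, and each is witnessed by the colour of one point. By (3), the sets $O_F$ cover the space. Take a finite subcover, and let $S$ be the union of the corresponding sets $F$.

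Given a $U$-uniform covering $\{V_1,\dots,V_k\}$, with repetitions allowed, choose $\chi$ so that $Ux\subseteq V_{\chi(x)}$ for all $x$. Then $\mathcal V_\chi$ refines the given covering, so some $F\subseteq S$ satisfies (M) for it.

**(4)⇒(5).** Given $E,U$, take $S_0$ from (4) and put $S=S_0\cup ES_0$. Let $f\in B$ be $(U,\eta)$-continuous with $f(S)\subseteq[0,1]$. Truncation preserves $(U,\eta)$-continuity and the values on $S$, so we may assume $0\le f\le1$. The sets
$$V_j=\Big\{x:\frac{j-1}k\le f(x)\le\frac jk+\eta\Big\}\qquad(1\le j\le k)$$
form a $U$-uniform covering, since $Ux\subseteq V_j$ whenever $\inf f(Ux)\in[\frac{j-1}k,\frac jk]$. Choose $F\subseteq S_0$ satisfying (M).

For $g,h\in E$, extend the matching to a bijection $gF\to hF$. The values of $f$ differ by at most $\eta+1/k$ on a proportion at least $\theta$ of the pairs, and by at most $1$ on every pair. Therefore
$$\operatorname{osc}_Ef_F\le 1-\theta+\theta\Big(\eta+\frac1k\Big).\tag{$*$}$$
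For $\eta=\frac18$, this proves (5) with $\varepsilon=1-\frac38\theta$.

**(5)⇒(1).** Every $f\in B$ is $(U,\frac18)$-continuous for some $U$, so Proposition 2 applies.

**(1)⇒(6′)⇒(5).** We have shown that (1) implies (4) for every choice of $k$ and $\theta$. With $\theta=1$ and $k\ge\max(2,1/\varepsilon)$, the estimate $(*)$ gives (6′). Taking $\eta=\frac18$ and $\varepsilon=\frac12$ in (6′) gives (5). ∎

Proposition 2 allows arbitrary finitely supported probability measures. So (5) and (6′) remain equivalent to amenability if such measures are allowed in place of the sets $F$.

## 5. Limits of the statement

Nothing in this section is needed for the proof above.

Condition (6) of [ST1, Theorem 6.4] reads as follows in our notation.

**(6)** *For all $\varepsilon>0$ and $E,U$ there is $S$ such that, for every $(U,\frac18)$-continuous $f\in B$ with $f(S)\subseteq[0,1]$, some finitely supported probability measure $\delta$ satisfies $\operatorname{spt}\delta\cup E\operatorname{spt}\delta\subseteq S$ and $\operatorname{osc}_Ef_\delta\le\varepsilon$.*

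Proposition 2 gives (6)⇒(1). The converse is false, and the next result identifies exactly when (6) holds.

**Proposition 3.** *A Hausdorff topological group satisfies* (6) *if and only if it is amenable as a discrete group.*

*Proof.* If the discrete group is amenable, apply (6′) to it with $U=\{e\}$ and $\eta=0$. This gives (6).

Conversely, assume (6). Given $E$, take the set $S$ provided for $U=G$ and $\varepsilon=\frac1{16}$. Since $G$ is Hausdorff, there is a continuous right-invariant pseudometric $d$ in which distinct points of $S$ have distance at least $1$. For an arbitrary function $\varphi\colon G\to[0,1]$, put
$$f(x)=\tfrac18\max_{s\in S}\big(\varphi(s)\max\{0,1-d(x,s)\}\big).$$
Then $f\in B$ and $f=\varphi/8$ on $S$. Also $0\le f\le\frac18$, so $f$ is $(G,\frac18)$-continuous. The measure $\delta$ from (6) has $E\operatorname{spt}\delta\subseteq S$, and hence
$$\operatorname{osc}_E\varphi_\delta=8\operatorname{osc}_Ef_\delta\le\tfrac12.$$
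Now apply Proposition 2 to the discrete group. ∎

The compact group $SO(3)$ is amenable, by Haar measure. It contains a non-abelian free subgroup, so it is not amenable as a discrete group and fails (6). The argument for (6) in [ST1] builds $S$ from neighbourhoods that depend on $f$, which accounts for the discrepancy. By (6′), replacing $\frac18$ with $\varepsilon/2$ in (6) restores the equivalence with amenability.

Two other restrictions in the theorem are necessary.

*Perfect matchings require finite coverings.* For the covering of the discrete group $\mathbb Z$ by singletons, a perfect matching between $F$ and $1+F$ would force $F=1+F$, which is impossible.

*For $k=2$, condition* (M) *cannot be replaced by $\mu(F,gF,\mathcal V)\ge\theta|F|$ for $g\in E$.* This is left open in [ST1], before Corollary 6.5. Let $G$ be connected and let $\mathcal V=\{V,W\}$ be a uniform covering. The interiors of $V$ and $W$ cover $G$, so either one of the two sets is $G$ or there is a point $x\in V\cap W$. Take $F$ to be any singleton in the first case, and $F=\{x\}$ in the second. Then $\mu(F,gF,\mathcal V)=|F|$ for every $g\in G$. The modified condition therefore holds for all connected groups, including the non-amenable group $SL_2(\mathbb R)$.

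## References

[AT] A. Arhangel'skii and M. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press, 2008.

[GL] E. Granirer and A. T. Lau, *Invariant means on locally compact groups*, Illinois J. Math. 15 (1971), 249–257.

[K] A. Kaïchouh, *Amenability and Ramsey theory in the metric setting*, Fund. Math. 231 (2015), 19–38.

[Mi] T. Mitchell, *Constant functions and left invariant means on semigroups*, Trans. Amer. Math. Soc. 119 (1965), 244–261.

[Mo] J. T. Moore, *Amenability and Ramsey theory*, Fund. Math. 220 (2013), 263–280; arXiv:1106.3127.

[P] J. Pachl, *Approximate fixed points and B-amenable groups*, arXiv:1711.02171.

[RW] J. M. Rosenblatt and G. A. Willis, *Weak convergence is not strong convergence for amenable groups*, Canad. Math. Bull. 44 (2001), 231–241.

[ST1] F. M. Schneider and A. Thom, *Topological matchings and amenability*, Fund. Math. 238 (2017), 167–200; arXiv:1502.02293.

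[ST2] F. M. Schneider and A. Thom, *On Følner sets in topological groups*, Compos. Math. 154 (2018), 1333–1361; arXiv:1608.08185.

[ST3] F. M. Schneider and A. Thom, *The Liouville property and random walks on topological groups*, arXiv:1902.10243.
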